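# Self-dual normal bases and twists of quadratic forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayer-Fluckiger and Parimala gave a cohomological criterion for a $G$-Galois algebra over a field of 2-cohomological dimension $\le 2$ to have a self-dual normal basis. We prove it without the classification of hermitian forms over division algebras. The main step, valid over every field of characteristic not 2, reduces the problem to ordinary quadratic forms.

## Introduction

Let $G$ be a finite group, and let $L$ be a $G$-Galois algebra over a field $k$ with ${\rm char}(k)\ne 2$. A normal basis of $L$ is *self-dual* if it is orthonormal for the form ${\rm Tr}_{L/k}(xy)$. Obstructions to the existence of such a basis were found in degree 1 by Bayer-Fluckiger and Serre [BSe 94], and in degree 2 by Bayer-Fluckiger and Parimala [BP 17]. The main theorem of the latter paper ([BP 17], Theorem 5.3) says that there are no others when ${\rm cd}_2(\Gamma_k)\le 2$.

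The proof in [BP 17] treats the simple factors of the group algebra one at a time. It rests on the three classification theorems of [BP 95] for hermitian forms over algebras with unitary, symplectic and orthogonal involution. These are the core of Serre's Conjecture II for classical groups (see also [BFT 07]), and we know of no earlier proof of the criterion that avoids them.

The proof given here (Theorem 5.1) avoids all three. We first show, over any $k$, that $L$ has a self-dual normal basis if and only if twisting by $L$ does not change the quadratic form of any orthogonal representation of $G$ over a finite separable extension of $k$ (Theorem 4.1). When the obstructions vanish, all these twists come from the Spin group. The hypothesis on $k$ then enters only through the classification of *quadratic forms over fields* by their usual invariants. That older result is also an ingredient of [BP 95], and it cannot be dispensed with (see the remark ending §5). No result of [BP 17] is used, and ${\rm char}(k)$ may divide $|G|$.

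Several ideas come from earlier work. Twisted forms are studied in [F 85] and [BSe 94]. Restricting to a 2-Sylow subgroup and inducing back is the method by which [BP 11] and [BPS 13] prove the Hasse principle for trace forms; those papers also exploit the structure of the group algebra of a 2-group. In our situation an explicit bijection replaces the Burnside ring argument of [BPS 13]. Proposition 3.2 is a variant of Jacobson's theorem [J 40]. The definitions and statements of §2, and the use of the spinor norm there, are those of [BP 17].

## §1. Notation and basic facts

### 1.1. Galois cohomology

Let $k_s$ be a separable closure of $k$, and write $\Gamma_K$ for the absolute Galois group of a field $K$. Fix a homomorphism $\phi:\Gamma_k\to G$ defining $L$.

Let $U$ be an algebraic group over an extension $K$ of $k$, and let $\rho$ be a homomorphism to $U(K)$ from a subgroup of $G$ containing $\phi(\Gamma_k)$. Then $\rho\circ\phi$ gives a cocycle on $\Gamma_K$, whose class we denote by $[\rho]\in H^1(K,U)$. This construction commutes with extensions of $K$ and with homomorphisms $U\to U'$. We identify $H^2(K,{\bf Z}/2{\bf Z})$ with ${\rm Br}_2(K)$.

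### 1.2. The group algebra

Let $\sigma$ be the involution $g\mapsto g^{-1}$ of $k[G]$, and let $U_G$ be the algebraic group defined by $x\sigma(x)=1$. The quotient $k[G]^s$ of $k[G]$ by its radical comes from the prime field by scalar extension. Hence its simple factors have centers separable over $k$, and in positive characteristic they are matrix algebras over fields.

By a *factor* we mean a $\sigma$-stable simple factor $A$ of $k[G]^s$. It is orthogonal, symplectic or unitary according to the type of its involution (see [KMRT 98], §2). Let $F_A$ be its center, $E_A\subset F_A$ the fixed field of $\sigma$, and $U_A$ the $E_A$-group defined by $x\sigma(x)=1$ in $A$. There is a natural homomorphism $i_A:G\to U_A(E_A)$.

### 1.3. $G$-spaces

A *$G$-space* over $K$ is a finite dimensional $K[G]$-module with a non-degenerate invariant symmetric bilinear form. It is *hyperbolic* if it is the direct sum of two totally isotropic submodules. Let $W_G(k)$ be the Witt group of $G$-spaces over $k$ modulo hyperbolic ones. We use two general facts.

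**(W1)** *Two $G$-spaces with isomorphic modules and the same class in $W_G(k)$ are isomorphic.* This is Witt cancellation; see [BPS 13], Proposition 2.6.1.

**(W2)** *The group $W_G(k)$ has no odd torsion*; see [BPS 13], Theorem 3.1.1. For Theorem 5.1 we only need the case ${\rm cd}_2(\Gamma_k)\le2$, which is immediate: $W_G(k)$ is a $W(k)$-module, and $8=0$ in $W(k)$ by (Q) below.

### 1.4. Twists

Let $V$ be a $G$-space over a finite extension $K\subset k_s$ of $k$, with action $\rho:G\to O(V)(K)$. Let $\gamma\in\Gamma_K$ act on $V\otimes_Kk_s$ by $\phi(\gamma)\otimes\gamma$. The fixed points form a quadratic space $V^\phi$ over $K$, the *twist* of $V$. Its class in $H^1(K,O(V))$ is $[\rho]$.

By Galois descent, twisting is exact and commutes with orthogonal sums, tensor products and scalar extension. A second group action on $V$ commuting with $\rho$ passes to $V^\phi$, and twisting commutes with taking its invariants.

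Let $K'/K$ be a separable field extension consisting of self-adjoint $G$-endomorphisms of $(V,q)$. The formula
$${\rm Tr}_{K'/K}(a\,q'(x,y))=q(ax,y)\qquad(a\in K')$$
defines a $G$-space $(V,q')$ over $K'$ with $q={\rm Tr}_{K'/K}\circ q'$. The twist of $q$ is the trace of the twist of $q'$. Indeed, $V\otimes_Kk_s$ is the orthogonal sum of the spaces $V\otimes_{K'}k_s$ over the $K$-embeddings $K'\to k_s$, and $\Gamma_K$ permutes these transitively.

Let $R$ be $k[G]$ with orthonormal basis $G$, viewed as a $G$-space by left translation. The primitive idempotents of $L\otimes k_s$ are orthonormal for the trace form, and $G$ permutes them simply transitively. This identifies the $G$-space $L$ with the twist of $R$ for the action by right translations, $b\cdot g=gb^{-1}$. Thus
$$L\text{ has a self-dual normal basis}\iff L\simeq R\text{ as }G\text{-spaces}\iff[\iota]=0,$$
where $\iota:G\to U_G(k)$ is the inclusion (cf. [BSe 94], 1.5).

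### 1.5. Three classical theorems

**(A)** (Amitsur [A 55].) *Let $A$ be a central simple $E$-algebra, and let $\Omega$ be the function field of its Severi–Brauer variety. The kernel of ${\rm Br}(E)\to{\rm Br}(\Omega)$ is the subgroup $\langle A\rangle$ generated by $A$.* Note that $E$ is algebraically closed in $\Omega$.

**(R)** (Roquette [R 58]; see also [JOR 12], §4.) *If $S$ is a finite 2-group, every simple component of ${\bf Q}[S]$ is a matrix algebra either over a field, or over the quaternion algebra $(-1,-1)$ with totally real center.*

**(Q)** *If ${\rm char}(K)\neq2$ and ${\rm cd}_2(\Gamma_K)\le 2$, quadratic forms over $K$ are classified by dimension, discriminant and Hasse–Witt invariant.* Indeed, reduced norms of quaternion algebras over $K$ are surjective by [MS 82], Theorem 12.2. Hence $I^3(K)=0$, and the theorem of Elman and Lam [EL 74] applies.

Recall also that a form whose class in $H^1(K,O(V))$ comes from $H^1(K,{\rm Spin}(V))$ has the same discriminant and Hasse–Witt invariant as $V$ (see [Sp 59]).

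## §2. Orthogonal and unitary invariants

Write $G^2$ for the subgroup generated by the squares. The *$H^1$-condition* is the inclusion $\phi(\Gamma_k)\subset G^2$. Equivalently, $\chi\circ\phi=1$ for every homomorphism $\chi:G\to\{\pm1\}$.

To an orthogonal or unitary factor $A$ we attach an exact sequence of $E_A$-groups
$$1\to{\bf Z}/2{\bf Z}\to\tilde T_A\xrightarrow{\ s\ }T_A\to1$$
and a homomorphism $j_A:G^2\to T_A(E_A)$, as follows.

(a) If $A$ is orthogonal, $T_A$ is the identity component $U_A^0$, the map $s$ is its Spin covering, and $j_A$ is the restriction of $i_A$. This makes sense because $U_A/U_A^0$ has order 2.

(b) If $A$ is unitary, $\tilde T_A=T_A$ is the norm one torus of $F_A/E_A$, the map $s$ is $x\mapsto x^2$, and $j_A={\rm Nrd}\circ i_A$.

**Lemma 2.1.** *Every element of $j_A(G^2)$ lifts to $\tilde T_A(E_A)$.*

**Proof.** In case (b) this is clear, as $j_A$ extends to $G$. In case (a), take $\Omega$ as in (A). Over $\Omega$, the group $U_A$ is the orthogonal group of a quadratic form. The spinor norm is a homomorphism to a group of exponent 2, so it kills $i_A(G^2)$. Hence the elements of $j_A(G^2)$ lift to $\tilde T_A(\Omega)$. The lifts are algebraic over $E_A$, and therefore rational over $E_A$. ∎

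Pulling back $s$ by $j_A$ thus gives a central extension of $G^2$ by ${\bf Z}/2{\bf Z}$, with class $e_A$. Under the $H^1$-condition we obtain
$$\phi^*(e_A)\in H^2(k,{\bf Z}/2{\bf Z}).$$
This is the invariant called $c_A(L)$ in case (a), and $d_A(L)$ in case (b), in [BP 17].

Let $\delta:H^1(E_A,T_A)\to{\rm Br}_2(E_A)$ be the connecting map. Then
$${\rm Res}_{E_A/k}(\phi^*(e_A))=\delta([j_A]).\tag{1}$$
Indeed, choose lifts $x_g\in\tilde T_A(E_A)$ of the elements $j_A(g)$. They are fixed by $\Gamma_{E_A}$, so both sides are represented by the cocycle $x_{\phi(\gamma)}x_{\phi(\tau)}x_{\phi(\gamma\tau)}^{-1}$.

**Proposition 2.2.** *The existence of a self-dual normal basis of $L$ implies the $H^1$-condition, together with:*

(i) *${\rm Res}_{E_A/k}(c_A(L))\in\langle A\rangle$ for every orthogonal factor $A$;*

(ii) *${\rm Res}_{E_A/k}(d_A(L))=0$ for every unitary factor $A$.*

**Proof.** We have $[\iota]=0$. A character $\chi:G\to\{\pm1\}$ extends to $U_G$, so $\chi\circ\phi=1$. In the same way, $[i_A]=0$ for every factor $A$. If $A$ is unitary, it follows that $[j_A]=0$, and (1) gives (ii).

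Let $A$ be orthogonal, and take $\Omega$ as in (A). Since $U_A(\Omega)$ contains a reflection, the map $H^1(\Omega,U^0_A)\to H^1(\Omega,U_A)$ has trivial kernel. Hence $[j_A]$ vanishes over $\Omega$, and so does $\delta([j_A])$. Now (1) and (A) give (i). ∎

## §3. Groups of 2-power order

Throughout this section $S$ is a finite 2-group, so that $k[S]$ is semisimple. The invariants of an $S$-space form a non-degenerate subspace. The adjoint of a linear map $f$ is written $f^*$.

**Lemma 3.1.** *Let $Y$ be an $S$-space over $k$ which is simple as a module. Then the self-adjoint elements of $D={\rm End}_S(Y)$ are central in $D$. In particular, they form a finite separable extension of $k$.*

**Proof.** We may suppose that $D$ is not commutative. Let $B$ be the image of $k[S]$ in ${\rm End}_k(Y)$, and let $Z$ be the common center of $B$ and $D$. By 1.2 and (R), the field $k$ has characteristic 0, and $B$ is a scalar extension of a quaternionic component $B_0$ of ${\bf Q}[S]$. So $D$ is a quaternion algebra over $Z$.

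The involution of $B_0$ is positive, and $B_0$ becomes a matrix algebra over Hamilton's quaternions at the real places. This involution is therefore symplectic. In particular $Z$ is fixed by adjunction, which is thus an orthogonal involution of ${\rm End}_Z(Y)=B\otimes_ZD$. Being symplectic on $B$, it is symplectic on $D$. Hence it is the conjugation of $D$, whose fixed set is $Z$. ∎

**Proposition 3.2.** *Let $X$ be an $S$-space over $k$. Suppose that for every finite separable extension $K/k$ and every $S$-space $Y$ over $K$, the quadratic space $(X\otimes_kY)^S$ over $K$ is hyperbolic. Then $X$ is a hyperbolic $S$-space.*

**Proof.** Splitting off a hyperbolic $S$-space preserves the hypothesis. We may therefore assume that $X$ has no non-zero totally isotropic submodule, and we must show that $X=0$.

If not, choose a simple submodule $Y\subset X$; it is non-degenerate. Let $K$ be the field of self-adjoint elements of ${\rm End}_S(Y)$, given by Lemma 3.1. By 1.4 we can view $Y$ as an $S$-space over $K$. Let $Q$ be the resulting $K$-bilinear form on $X\otimes_kY$.

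Use the $k$-bilinear form of $Y$ to identify $X\otimes_kY$ with ${\rm Hom}_k(Y,X)$. A scalar $a\in K$ then acts by $f\mapsto fa$, and the space of $S$-invariants is ${\rm Hom}_S(Y,X)\ne0$. On pure tensors one checks that
$${\rm Tr}_{K/k}\,Q(f,f')={\rm trace}_k(f^*f').$$

Let $f\in{\rm Hom}_S(Y,X)$. The $S$-endomorphism $f^*f$ of $Y$ is self-adjoint, so it lies in $K$. Taking $f'=fa$ for all $a\in K$, we get
$$Q(f,f)=m\,f^*f,\qquad m=\dim_KY.$$
As $Q$ is non-degenerate on ${\rm Hom}_S(Y,X)$, we have $m\ne0$ in $k$. So if $Q(f,f)=0$, then $f^*f=0$. This says that $f(Y)$ is totally isotropic, whence $f=0$. Thus $(X\otimes_kY)^S$ is non-zero and anisotropic, a contradiction. ∎

## §4. Self-dual normal bases and twists

We return to an arbitrary finite group $G$. No assumption is made yet on the cohomological dimension of $k$.

**Theorem 4.1.** *The algebra $L$ has a self-dual normal basis if and only if, for every finite separable extension $K/k$ and every $G$-space $V$ over $K$, the quadratic spaces $V^\phi$ and $V$ are isomorphic.*

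**Proof.** The action of $G$ on $V$ extends to a homomorphism $U_G\to O(V)$ over $K$. Hence $[\iota]=0$ implies $V^\phi\simeq V$.

Conversely, assume that $V^\phi\simeq V$ for all $V$. Let $S$ be a 2-Sylow subgroup of $G$, of index $n$.

Let $Y$ be an $S$-space over a finite separable extension $K$ of $k$. Set $V=(R\otimes_kY)^S$, with $S$ acting on $R$ by left translation. Right translations make $V$ a $G$-space over $K$, and $V^\phi=(L\otimes_kY)^S$ by 1.4. Since $V^\phi\simeq V$, the $S$-space $X=L\perp(-R)$ satisfies the hypothesis of Proposition 3.2. It is therefore hyperbolic.

Let $P$ be the $G$-space with orthonormal basis $G/S$. Inducing $X$ from $S$ to $G$ gives $P\otimes X$ with the diagonal action, so
$$P\otimes L=P\otimes R\quad\text{in }W_G(k).\tag{2}$$

Consider the isometry of $P\otimes R$ given on the basis $G/S\times G$ by
$$(x,g)\mapsto(g^{-1}x,g).$$
For $(a,b)\in G\times G$, it transforms the action $(x,g)\mapsto(ax,agb^{-1})$ into the action $(x,g)\mapsto(bx,agb^{-1})$. Forgetting $b$, we see that the $G$-space $P\otimes R$ is the orthogonal sum $nR$ of $n$ copies of $R$. Twisting with respect to $b$ instead, we obtain an isomorphism of $G$-spaces
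$$P\otimes L\simeq P^\phi\otimes L,$$
where $G$ acts trivially on $P^\phi$. By hypothesis $P^\phi$ has an orthonormal basis, so $P\otimes L\simeq nL$.

Now (2) reads $nL=nR$ in $W_G(k)$. As $n$ is odd, (W2) gives $L=R$ in $W_G(k)$. Both modules are free of rank one, so $L\simeq R$ by (W1). ∎

## §5. Fields of cohomological dimension $\le 2$

We can now prove the theorem of Bayer-Fluckiger and Parimala.

**Theorem 5.1.** *Let ${\rm cd}_2(\Gamma_k)\le2$. For $L$ to have a self-dual normal basis over $k$, it is necessary and sufficient that the $H^1$-condition hold and that:*

(i) *${\rm Res}_{E_A/k}(c_A(L))=0$ in ${\rm Br}_2(E_A)/\langle A\rangle$ for every orthogonal factor $A$ of $k[G]^s$;*

(ii) *${\rm Res}_{E_A/k}(d_A(L))=0$ in ${\rm Br}_2(E_A)$ for every unitary factor $A$ of $k[G]^s$.*

**Proof.** Necessity is Proposition 2.2. Suppose that the conditions hold, and let $V$ be a $G$-space over a finite separable extension $K$ of $k$. By Theorem 4.1 it is enough to show that $V^\phi\simeq V$.

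We first reduce to the case where $V$ is simple. A simple submodule $N$ of $V$ is either non-degenerate or totally isotropic. In the first case $V=N\perp N^\perp$. In the second, the quadratic spaces $V$ and $V^\phi$ are obtained from $N^\perp/N$ and from its twist by adding $\dim N$ hyperbolic planes. By induction on the dimension, we may assume that $V$ is simple.

The image $A'$ of $K[G]$ in ${\rm End}_K(V)$ is then a simple algebra, on which adjunction is induced by $\sigma$. By 1.4 we may replace $K$ by the field of self-adjoint central elements of $A'$.

The map $k[G]\to A'$ kills the radical, and passes through exactly one simple factor $A$ of $k[G]^s$. This factor is $\sigma$-stable, and $E_A$ embeds in $K$. The surjection $A\otimes_{E_A}K\to A'$ is an isomorphism, because its source has no proper non-zero $\sigma$-stable ideal.

Let $U$ be the group $U_A$ extended to $K$, and let $u\in H^1(K,U)$ be the image of $[i_A]$. The action of $A'$ on $V$ gives a homomorphism $r:U\to O(V)$, and the class of $V^\phi$ is $r_*(u)$. Since ${\rm cd}_2(\Gamma_K)\le2$, it suffices by 1.5 to show that
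$$r_*(u)\text{ comes from }H^1(K,{\rm Spin}(V)).$$
There are four cases. In the first two we use the fact that a homomorphism from a semisimple simply connected group to $O(V)$ lifts to ${\rm Spin}(V)$.

(a) *$A$ is symplectic.* Then $U$ is semisimple and simply connected, so $r$ lifts.

(b) *$A$ is unitary.* The torus $T_A$ is split by a quadratic extension, so $H^1(E_A,T_A)$ is killed by 2. Thus $s$ induces the zero map on this group, and $\delta$ is injective. By (1) and (ii) we get $[j_A]=0$. Hence $u$ comes from the kernel of the reduced norm on $U$. This kernel is semisimple and simply connected (possibly trivial), so the restriction of $r$ to it lifts.

(c) *$A$ is orthogonal and $A'$ is split.* Then $A'={\rm End}_K(V)$ and $U=O(V)$. By (1) and (i), the class $\delta([j_A])$ lies in $\langle A\rangle$, so it vanishes over $K$. Hence, over $K$, the class $[j_A]$ comes from $H^1(K,{\rm Spin}(V))$, and so does its image $u$.

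(d) *$A$ is orthogonal and $A'$ is not split.* The class $u$ is the image of $[j_A]$, so it comes from $H^1(K,U^0)$. It suffices to lift the restriction of $r$ to $U^0$. The algebra $A'$ has exponent 2, so its index $m$ is even. Over $k_s$ we have $U=O(V_0)$ for a quadratic space $V_0$, and $V$ becomes the orthogonal sum of $m$ copies of $V_0$, with $U$ acting diagonally. The $m$ inclusions ${\rm Spin}(V_0)\to{\rm Spin}(V)$ commute with one another, and their product sends $-1$ to $(-1)^m=1$. This product therefore defines a lift $U^0\to{\rm Spin}(V)$ over $k_s$. Since $U^0$ is connected, the lift is unique, and hence defined over $K$.

In all cases $V^\phi\simeq V$, as required. ∎

**Remark.** Any proof of Theorem 5.1 must use or reprove (Q). Take $G={\bf F}_8\rtimes{\bf F}_8^\times$. Then $G^2=G$ and $H^2(G,{\bf Z}/2{\bf Z})=0$, so every $G$-Galois algebra satisfies the conditions. The algebra induced from the triquadratic algebra with parameters $a,b,c\in k^\times$ has as trace form 7 copies of $\langle2,2a\rangle\otimes\langle2,2b\rangle\otimes\langle2,2c\rangle$. By the theorem this form does not depend on $a,b,c$, and taking $a=-1$ shows that it is hyperbolic. As $W(k)$ has no odd torsion, we get $I^3(k)=0$, which is equivalent to the classification in (Q) by [EL 74].

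## Bibliography

[A 55] S. A. Amitsur, Generic splitting fields of central simple algebras, *Ann. of Math.* **62** (1955), 8–43.

[BP 95] E. Bayer-Fluckiger and R. Parimala, Galois cohomology of the classical groups over fields of cohomological dimension $\le2$, *Invent. Math.* **122** (1995), 195–229.

[BP 11] E. Bayer-Fluckiger and R. Parimala, Galois algebras, Hasse principle and induction–restriction methods, *Doc. Math.* **16** (2011), 677–707.

[BP 17] E. Bayer-Fluckiger and R. Parimala, Cohomological invariants for $G$-Galois algebras and self-dual normal bases, *Doc. Math.* **22** (2017), 1–24. Numbering as in arXiv:1608.04483.

[BPS 13] E. Bayer-Fluckiger, R. Parimala and J-P. Serre, Hasse principle for $G$-trace forms, *Izv. Math.* **77** (2013), 437–460.

[BSe 94] E. Bayer-Fluckiger and J-P. Serre, Torsions quadratiques et bases normales autoduales, *Amer. J. Math.* **116** (1994), 1–64.

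[BFT 07] G. Berhuy, C. Frings and J-P. Tignol, Galois cohomology of the classical groups over imperfect fields, *J. Pure Appl. Algebra* **211** (2007), 307–341.

[EL 74] R. Elman and T. Y. Lam, Classification theorems for quadratic forms over fields, *Comment. Math. Helv.* **49** (1974), 373–381.

[F 85] A. Fröhlich, Orthogonal representations of Galois groups, Stiefel–Whitney classes and Hasse–Witt invariants, *J. reine angew. Math.* **360** (1985), 84–123.

[J 40] N. Jacobson, A note on hermitian forms, *Bull. Amer. Math. Soc.* **46** (1940), 264–268.

[JOR 12] E. Jespers, G. Olteanu and Á. del Río, Rational group algebras of finite groups: from idempotents to units of integral group rings, *Algebr. Represent. Theory* **15** (2012), 359–377.

[KMRT 98] M. Knus, A. Merkurjev, M. Rost and J-P. Tignol, *The Book of Involutions*, AMS Colloquium Publications **44** (1998).

[MS 82] A. S. Merkurjev and A. A. Suslin, $K$-cohomology of Severi–Brauer varieties and the norm residue homomorphism, *Izv. Akad. Nauk SSSR Ser. Mat.* **46** (1982), 1011–1046.

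[R 58] P. Roquette, Realisierung von Darstellungen endlicher nilpotenter Gruppen, *Arch. Math.* **9** (1958), 241–250.

[Sp 59] T. A. Springer, On the equivalence of quadratic forms, *Indag. Math.* **21** (1959), 241–253.
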